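\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Components of the Hilbert scheme]{The components of the Hilbert scheme of smooth curves of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $r\geq 6$ we find all components of the Hilbert scheme of smooth curves of degree $d\geq g+r$ and genus $g$ in $\PP^r$ when $d\geq 2g+4-\frac{8g}{r+3}$. Apart from the principal component they consist of triple covers, and we give their number and dimensions. For large $g$ this determines the largest degree in which the Hilbert scheme is reducible.
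\end{abstract}

\maketitle

\section{Introduction}

Severi asserted that the smooth curves of degree $d$ and genus $g$ in $\PP^r$ form an irreducible family when $d\geq g+r$. Ein proved this for $r=3,4$ \cite{e1,e2}. For $r\geq6$ it is false, as examples of trigonal and $k$-gonal curves show (see \cite{e1,ms,k1}). One would therefore like to know the exact degree at which irreducibility first fails, and which components appear there. We answer both questions for all $r\geq6$ and large $g$.\\

We work over $\CC$. Let $H_{d,g,r}$ be the open subscheme of the Hilbert scheme which parametrizes smooth irreducible non-degenerate curves of degree $d$ and genus $g$ in $\PP^r$. Each of its components has dimension at least
$$
\lambda:=(r+1)d-(r-3)(g-1).
$$
For $d\geq g+r$ the non-special curves are dense in one component of dimension $\lambda$, the \emph{principal component}. Throughout the paper we put
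$$
\delta:=2g+1-d,\qquad \sigma:=\frac{(r+1)\delta}{3}-2g+4 .
$$
Thus $\sigma<0$ if and only if $d>\frac{(2r-4)g+r+13}{r+1}$.

The closest earlier work is that of Kim \cite{kim}; see also \cite{cik1}. It gives irreducibility for $\sigma<0$ when $r\geq8$. For $r\geq15$ it also shows that, in a further range of degrees, reducibility is governed by the divisibility of $\delta$ by $3$. For $r=5$, Iliev \cite{i2} proved irreducibility when $d\geq\max\{\frac{11}{10}g+2,\,g+5\}$. (The ranges in \cite{kim,i2} are quoted from memory. These results are not used below.) Components consisting of covers of irrational curves have been constructed in various cases, for example in \cite{cik1,cik2,fs,k2}.

Our main result is a complete list of components.

\begin{theorem}\label{thm1.1}
Suppose that $r\geq6$, $d\geq g+r$ and
$$
d\geq 2g+4-\frac{8g}{r+3}.
$$
If $\sigma<0$ or $3\nmid\delta$, then $H_{d,g,r}$ is irreducible. Otherwise it has exactly
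$$
2+\left\lfloor\frac{\sigma}{r+3}\right\rfloor
$$
components. These are the principal component and, for each integer $h$ with $0\leq h\leq\frac{\sigma}{r+3}$, one component $\cH_h$ of dimension
$$
\lambda+\sigma-(r+3)h .
$$
The general member $C$ of $\cH_h$ is a triple cover of a curve of genus $h$, and $K_C(-1)$ is pulled back from that curve.
\end{theorem}

For $g$ large, the largest degree in which $H_{d,g,r}$ is reducible is therefore $2g+1-3\lceil\frac{2g-4}{r+1}\rceil$ (Corollary \ref{cor3.6}). The same method extends Kim's irreducibility bound to $r=5,6,7$, with no restriction on the genus.

\begin{theorem}\label{thm1.2}
If $r\geq5$ and $\sigma<0$, then $H_{d,g,r}$ is irreducible or empty.
\end{theorem}

We call a linear system, or a line bundle, \emph{birational} if it maps the curve birationally onto its image. Base points are allowed. The difficulty in both theorems is to exclude components on which $K_C(-1)$ is birational. This is done by the following estimate. Here and below, the codimension of a family of pairs $(C,L)$ is taken in the universal Picard variety, which has dimension $4g-3$.

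\begin{theorem}\label{thm1.3}
Let $W$ be an irreducible locally closed family of pairs $(C,L)$, with $C$ of genus $g\geq2$ and $L$ very ample of degree $d\geq g$. Suppose that $h^0(L)=m$, $h^1(L)=j$ and $K_C-L$ is birational for all members of $W$. Then
$$
\codim W\geq\min\{3(j+m)-11,\ g+m+2j-3\}.
$$
\end{theorem}

If $|K_C-L|$ is a $g^n_e$, this says that
$$
\dim W\leq\max\{3e+g+5-6n,\ e+2g-2-3n\}.
$$
The bounds commonly used in this subject are $3e+g-1-4n$ for birational series and $3e+g+1-5n$ for very ample ones (see \cite{h} and \cite[Proposition 2.1]{i1}).

The proof studies tensors of rank $3$ in the kernel of the Gaussian map of $L$ and $K_C-L$. If there are none, a dimension count of the kind used in Hopf's lemma gives the result. Such a tensor is a pair of dual plane curves. By the argument with which Arbarello and Cornalba treated Petri's conjecture for nets \cite{ac}, on a curve with many moduli it must be composed with a pencil. We then apply Castelnuovo's method to the fibres of that pencil.

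Theorem \ref{thm1.3} is proved in Section 2. In Section 3 we deduce Theorems \ref{thm1.1} and \ref{thm1.2}.

\section{Proof of Theorem 1.3}

In this section $C$ is a smooth curve of genus $g\geq2$ with canonical bundle $K$.

We use the uniform position principle \cite[Chapter III, \S1]{acgh} in the following form. Let $D$ be a general member of a base point free linear system whose monodromy group is the full symmetric group. This holds for instance if the system is birational. Let $U$ be a space of sections of any line bundle, and suppose that its restriction $\overline U$ to $D$ has dimension $s$. Then any $s$ points of $D$ impose independent conditions on $\overline U$. In particular, a non-zero element of $\overline U$ has at most $s-1$ zeros, and any $s-1$ points of $D$ form the exact zero set of some element.

The first lemma is a form of Castelnuovo's estimate.

\begin{lem}\label{lem2.1}
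Let $L$ be a birational line bundle whose moving part has degree $\geq g$. Put $m=h^0(L)$ and suppose that $j=h^0(K-L)\geq1$. Then the multiplication map
$$
H^0(K-L)\otimes H^0(L)\to H^0(K)
$$
has rank at least $m+2j-2$, and $\deg(K-L)\geq3j-3$.
\end{lem}

\begin{proof}
Let $D$ be a general member of the moving part of $|L|$. Since $\deg(K-L)<\deg D$, the two spaces restrict on $D$ to spaces of dimensions $j$ and $m-1$. Choose $\min\{\deg D,\,j+m-2\}$ points of $D$. Given one of them, divide the others into two sets with at most $j-1$ and $m-2$ elements. By uniform position some product vanishes on both sets and not at the given point.

The image also contains a $j$-dimensional space of sections vanishing on $D$. So the rank is at least $j+\min\{\deg D,\,j+m-2\}$. Since $j+\deg D>g$, the minimum is $j+m-2$. The last assertion follows from $m+2j-2\leq g$ and Riemann--Roch.
\end{proof}

A morphism $x:C\to\PP^1$ of degree $\geq2$ is \emph{indecomposable} if there is no field strictly between $\CC(x)$ and $\CC(C)$. Consider the following conditions on $C$.
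\begin{itemize}
\item[(a)] $C$ has no morphism of degree $\geq2$ onto a curve of positive genus.
\item[(b)] Every indecomposable morphism $C\to\PP^1$ of degree $k\leq g$ has monodromy group $S_k$.
\item[(c)] If $f:C\to\PP^2$ is birational onto a curve of degree $n$, then the divisor $Z$ of zeros of $df$ has degree $<3n$.
\end{itemize}

\begin{lem}\label{lem2.2}
The curves for which one of {\rm(a), (b), (c)} fails lie in a countable union of subvarieties of $\cM_g$ of dimension $\leq2g-2$.
\end{lem}

\begin{proof}
By the Hurwitz formula, covers of degree $k\geq2$ of curves of genus $h$ depend on at most
\begin{equation}\label{eq2.1}
2g-2-(2k-3)(h-1)
\end{equation}
parameters. This deals with (a).

In (b) the monodromy group is primitive. If it is not $S_k$, then it contains no transposition, so each branch point contributes at least $2$ to the ramification. There are then at most $g+k-1$ branch points, and at most $2g-4$ moduli.

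For (c), take an irreducible reduced family of birational maps with $n$ and $\deg Z\geq3n$ fixed. The normal sheaf $N_f$ modulo its torsion is the line bundle $f^*\cO(3)\otimes K(-Z)$. This has degree $\leq2g-2$, and hence at most $g$ independent sections. By the lemma of Arbarello and Cornalba (\cite{ac}, \cite[Chapter XXI, \S9]{acg}), at a general point of a family of birational maps the image of the characteristic map in $H^0(N_f)$ contains no non-zero torsion section. The Kodaira--Spencer map factors through this image. So the family has at most $g$ moduli.
\end{proof}

Until the end of the proof of Proposition \ref{prop2.6} we assume that $C$ satisfies (a), (b), (c), and that $M$ and $L$ are birational line bundles with $h^0(K-M-L)>0$. Put
$$
U=H^0(M),\quad V=H^0(L),\quad j=\dim U,\quad m=\dim V .
$$
Let $\Delta\subset C\times C$ be the diagonal and let
$$
\Phi:U\otimes V\to H^0(2\Delta,\,M\boxtimes L)
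$$
be the restriction map. In terms of local trivializations and a local coordinate, $\Phi(u\otimes v)=(uv,uv')$. A \emph{relation} is a non-zero element $\xi=\sum u_i\otimes v_i$ of $\ker\Phi$. This means that
$$
\sum u_iv_i=\sum u_iv_i'=\sum u_i'v_i=0,
$$
a condition which is symmetric in $M$ and $L$. We write $U_\xi\subset U$ and $V_\xi\subset V$ for the smallest subspaces with $\xi\in U_\xi\otimes V_\xi$. Their common dimension is the rank of $\xi$. For a subspace $U'\subset U$ put
$$
F(U'):=\dim\Phi(U'\otimes V).
$$

\begin{lem}\label{lem2.3}
Every relation has rank $\geq3$. If a relation $\xi$ has rank $3$, there is an indecomposable morphism $x:C\to\PP^1$ through which the maps defined by $U_\xi$ and $V_\xi$ both factor. In particular $F(U')=3m$ for every birational subspace $U'\subset U$ of dimension $3$.
\end{lem}

\begin{proof}
Rank $1$ is clearly impossible. Rank $2$ is impossible because the Wronskian of two independent sections is not zero.

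Suppose the rank is $3$. Let $f:C\to\PP^2$ be defined by $u=(u_1,u_2,u_3)$, let $n=\deg f^*\cO(1)$, and let $Z$ be the divisor of zeros of $df$. The vector $(v_1,v_2,v_3)$ is proportional to the vector product $u\times u'$. After removing the base points of $u$, the entries of $u\times du$ are sections of $f^*\cO(2)\otimes K$ whose divisor of common zeros is $Z$. Hence
$$
2n+2g-2-\deg Z\leq\deg L\leq2g-2-n .
$$
So $\deg Z\geq3n$, and by (c) the map $f$ is not birational.

Choose a maximal proper subfield of $\CC(C)$ containing the ratios of the $u_i$. By (a) it has the form $\CC(x)$. Computing $u\times u'$ with $u_1=1$ and the derivation $d/dx$, we see that it also contains the ratios of the $v_i$.
\end{proof}

For each relation $\xi$ of rank $3$ we choose such an $x$, and denote its degree by $k$. Let $P_a$ be the space of polynomials in $x$ of degree $\leq a$. The splittings of $x_*M$ and $x_*L$ give
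\begin{equation}\label{eq2.2}
U=\bigoplus_{i=1}^sP_{\alpha_i}u_i,\qquad V=\bigoplus_{i=1}^tP_{\beta_i}v_i ,
\end{equation}
with $\alpha_1\geq\dots\geq\alpha_s\geq0$ and $\beta_1\geq\dots\geq\beta_t\geq0$. From now on $u_i$ and $v_i$ denote the sections in \eqref{eq2.2}. The $u_i$ are linearly independent over $\CC(x)$, and so are the $v_i$. Let $s_1$ be the number of positive $\alpha_i$, and $t_1$ the number of positive $\beta_i$.

Since $M$ and $L$ are birational, we have $s,t\geq2$. The space $U_\xi$ generates a subsheaf of $x_*M$ of rank $1$ with at least $3$ sections, and likewise for $V_\xi$. So $\alpha_1,\beta_1\geq2$. In particular $2k\leq\deg M\leq2g-2$, and by (b) the monodromy group of $x$ is $S_k$.

We say that $U_\xi$ is \emph{thin} if $s_1=1$ and $\alpha_1=2$, and that $V_\xi$ is thin if $t_1=1$ and $\beta_1=2$.

\begin{lem}\label{lem2.4}
There are only finitely many thin subspaces of $U$, and only finitely many of $V$.
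\end{lem}

\begin{proof}
If $U_\xi$ is thin, then $U_\xi=P_2u_1$ and $U=U_\xi\oplus\langle u_2,\dots,u_s\rangle$. Let $I$ be the kernel of $S^2U\to H^0(M^2)$, and let $Q\subset S^2U$ be the variety of tensors of rank $\leq3$. The element
$$
q=u_1\cdot(x^2u_1)-(xu_1)\cdot(xu_1)
$$
of $I\cap Q$ has rank $3$ and determines $U_\xi$. The tangent space to $Q$ at $q$ is
$$
U_\xi\cdot U=S^2U_\xi\oplus\bigoplus_{i\geq2}U_\xi\cdot u_i .
$$
Since the $u_i$ are independent over $\CC(x)$, this space meets $I$ in $I\cap S^2U_\xi=\CC q$. So $[q]$ is an isolated point of the projective scheme $\PP(I\cap Q)$, which does not depend on $\xi$. The same argument applies to $V$.
\end{proof}

Let $D=x^{-1}(c)$ be a general fibre. Trivialize $M$ and $L$ by fixed rational sections, and let $'$ denote $d/dx$. Write $\overline U\subset\CC^D$ for the restriction of $U$, and put
$$
Y:=\{(v(p),v'(p))_{p\in D}\ |\ v\in V\}\subset(\CC^2)^D .
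$$
Then $\dim\overline U=s$. The space $Y$ has as a basis the restrictions of $(v_i,v_i')$ for $i\leq t$ and of $(0,v_i)$ for $i\leq t_1$. So $\dim Y=t+t_1$. Evaluation at the points of $D$ maps $\Phi(U\otimes V)$ onto the span $\overline UY$ of the pointwise products.

\begin{lem}\label{lem2.5}
With this notation the following hold.
\begin{itemize}
\item[(i)] $k\geq s+t$, and $\dim yY=\dim Y$ for every non-zero $y\in\overline U$.
\item[(ii)] $\dim\overline UY\geq\dim Y+2s-2$.
\item[(iii)] If $s\leq t$ and $y\in U$ is general, then
$$
\dim(u_1Y+yY)\geq\dim Y+\max\{s,3\}.
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\tau$ be a non-zero section of $K-M-L$. For $u\in U$ and $v\in V$, the trace of $uv\tau$ is a holomorphic form on $\PP^1$, so it vanishes. The restrictions of $U$ and $V$ to $D$ are therefore orthogonal for a non-degenerate pairing. This gives $s+t\leq k$.

Suppose that $(v,v')$ vanishes at $t$ points of $D$. By uniform position $v\in H^0(L-D)$. The restriction of $H^0(L-D)$ to $D$ has dimension $t_1\leq t$, so a second application gives $v\in H^0(L-2D)$. Thus an element of $Y$ which vanishes at $t$ points is zero. A non-zero $y\in\overline U$ is non-zero at $k-s+1>t$ points at least. So multiplication by $y$ is injective on $Y$.

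(ii) Let $B\subset D$ consist of $s-1$ points, and let $y\in\overline U$ vanish exactly on $B$. The restriction $\overline U\to\CC^B$ is onto. The sections $v_1$ and $xv_1$ show that $Y\to\CC^2$ is onto at each point of $D$. Hence $\overline UY\to(\CC^2)^B$ is onto. Its kernel contains $yY$, and (ii) follows from (i).

(iii) Keep $B$ and $y$ as in (ii). Since $s-1\leq t$, the first coordinates of the elements of $Y$ fill out $\CC^B$. The element $(0,v_1)$ of $Y$ is not zero on $B$. So $u_1Y\to(\CC^2)^B$ has rank $\geq s$, and
$$
\dim(u_1Y+yY)\geq\dim Y+s .
$$
By semicontinuity this also holds for general $y$.

It remains to treat the case $s=2$, in which $u_1Y+yY=\overline UY$. Suppose that this space has dimension $\leq t+t_1+2$. Put $z=u_2/u_1$. Since $x$ is indecomposable, $\CC(C)=\CC(x)[z]$. In the rest of the proof, spans and dimensions are taken over $\CC(x)$. Put
$$
\cV=\langle v_1,\dots,v_t\rangle,\qquad\cV_1=\langle v_1,\dots,v_{t_1}\rangle,
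$$
and let $\cY\subset\CC(C)^2$ be spanned by the $(v_i,v_i')$ and by $0\oplus\cV_1$. As $D$ is general, our assumption says that
$$
\dim(\cY+z\cY)\leq t+t_1+2 .
$$
The first projection maps $\cY+z\cY$ onto $\cV+z\cV$, and its kernel contains $0\oplus(\cV_1+z\cV_1)$. No non-zero proper subspace of $\CC(C)$ is stable under $z$. Hence $\dim(\cV+z\cV)=t+1$, and the kernel equals $0\oplus(\cV_1+z\cV_1)$.

Since $(\cV+z\cV)/\cV$ has dimension $1$, the successive conditions $zw\in\cV,\dots,z^{t-1}w\in\cV$ on an element $w\in\cV$ each have codimension at most $1$. So some $w\neq0$ satisfies all of them, and
$$
\cV=w\langle1,z,\dots,z^{t-1}\rangle .
$$
For every $v\in\cV$, the space $\cY$ contains an element $(v,v'+a)$ with $a\in\cV$. If also $zv\in\cV$, we obtain in $\cY+z\cY$ an element
$$
(zv,(zv)'+\tilde a)-z(v,v'+a)=(0,\,z'v+\tilde a-za),\qquad a,\tilde a\in\cV .
$$
Therefore $z'v\in\cV+z\cV$. In other words,
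$$
z^iz'\in\langle1,z,\dots,z^t\rangle\quad\mbox{for }0\leq i\leq t-2 .
$$
By (i) the powers $1,z,\dots,z^{t+1}$ are independent. It follows that $z'$ is a polynomial in $z$ of degree $\leq2$ over $\CC(x)$.

The $k\geq4$ branches of the algebraic function $z$ thus satisfy one Riccati equation, so the cross-ratio of any four of them is a constant. Since the monodromy group is $S_k$, this constant is unchanged by every permutation of the four branches. No cross-ratio of four distinct points has that property, and we have a contradiction.
\end{proof}

\begin{prop}\label{prop2.6}
The map $\Phi$ has rank at least $3(j+m)-11$.
\end{prop}

\begin{proof}
We use induction on $j+m$.

Suppose first that for every relation $\xi$ of rank $3$ at least one of $U_\xi$, $V_\xi$ is thin. By Lemma \ref{lem2.4} there are non-empty closed subvarieties $G_1\subset\Gr(3,U)$ and $G_2\subset\Gr(3,V)$ of codimension $\leq1$ which contain no thin subspace. (If $j=3$, then $U$ is birational and hence not thin. The same applies to $V$.) The union of the spaces $U'\otimes V'$ with $U'\in G_1$ and $V'\in G_2$ is a closed cone in $U\otimes V$ of dimension
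$$
\dim G_1+\dim G_2+9\geq3(j+m)-11 .
$$
By Lemma \ref{lem2.3} it meets $\ker\Phi$ only in $0$. So $\ker\Phi$ has codimension at least $3(j+m)-11$.

Now suppose that there is a relation of rank $3$ for which neither subspace is thin, and use the notation \eqref{eq2.2}. Interchanging $M$ and $L$ if necessary, we may assume that either $s<t$, or $s=t$ and $s_1\leq t_1$.

If $s_1\geq2$, then $t+t_1\geq s+2$. The line bundle $M-D$ is birational, because its sections include $(x-c)u_1$, $(x-c)xu_1$ and $(x-c)u_2$. The space $\Phi(H^0(M-D)\otimes V)$ lies in the kernel of evaluation on $D$. By induction and Lemma \ref{lem2.5} (ii),
$$
F(U)\geq3(j-s+m)-11+(t+t_1+2s-2)\geq3(j+m)-11 .
$$

Finally, suppose that $s_1=1$. Then $\alpha:=\alpha_1\geq3$ and $j=\alpha+s$. Choose general $c_1,\dots,c_{\alpha-1}\in\CC$ and then a general $y\in U$. Put $U_0=U$ and
$$
U_i=(x-c_1)\cdots(x-c_i)P_{\alpha-i}\,u_1+\CC y\qquad(1\leq i\leq\alpha-1).
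$$
These spaces form a decreasing chain. Evaluate on the fibre over $c_i$. The image of $\Phi(U_i\otimes V)$ is $yY$. The image of $\Phi(U_{i-1}\otimes V)$ is $\overline UY$ if $i=1$, and $u_1Y+yY$ if $i\geq2$. So Lemma \ref{lem2.5} gives
$$
F(U_0)-F(U_1)\geq2s-2,\qquad F(U_{i-1})-F(U_i)\geq\max\{s,3\}\quad(i\geq2).
$$
The space $U_{\alpha-1}$ has dimension $3$. It is birational, since $y/u_1\notin\CC(x)$. So $F(U_{\alpha-1})=3m$ by Lemma \ref{lem2.3}. As $\alpha\geq3$, we obtain
$$
F(U)\geq3m+(2s-2)+s+3(\alpha-3)=3(j+m)-11 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Suppose first that the image of $W$ in $\cM_g$ has dimension $\leq2g-2$. The tangent space to $W^{m-1}_d(C)$ at $L$ is the annihilator of the image of the multiplication map \cite[Chapter IV, \S4]{acgh}. By Lemma \ref{lem2.1},
$$
\dim W\leq2g-2+g-(m+2j-2),
$$
that is, $\codim W\geq g+m+2j-3$.

Otherwise, by Lemma \ref{lem2.2}, the curve $C$ satisfies (a), (b), (c) for some $(C,L)\in W$. The deformation space of the pair is smooth of dimension $4g-3$. Its cotangent space is $H^0((K-L)\otimes J^1L)$, where $J^1L$ is the bundle of $1$-jets. The first order deformations along which all sections of $L$ extend form the annihilator of the elements $u\otimes j^1v$, with $u\in H^0(K-L)$ and $v\in H^0(L)$ (see \cite{ac} or \cite[Chapter XXI, \S5]{acg}). These elements span the image of $\Phi$ for $M=K-L$. So $\codim W\geq3(j+m)-11$ by Proposition \ref{prop2.6}.
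\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

If $g\leq1$, all curves in $H_{d,g,r}$ are non-special and both theorems are clear. We assume that $g\geq2$.

Let $\cH$ be a component of $H_{d,g,r}$. For its general member $C$ put $L=\cO_C(1)$, $m=h^0(L)$ and $j=h^1(L)$, so that
$$
m=j+g+2-\delta,\qquad\deg(K-L)=\delta-3 .
$$
Let $W$ be the family of pairs $(C,L)$ arising from a sufficiently small open subset of $\cH$. An embedding is given by $r+1$ sections of $L$ up to a common scalar. Hence
\begin{equation}\label{eq3.1}
\dim\cH=\dim W+(r+1)m-1=\lambda+(r+1)j-\codim W .
\end{equation}
Since $\dim\cH\geq\lambda$, we get
\begin{equation}\label{eq3.2}
\codim W\leq(r+1)j .
\end{equation}

\begin{lem}\label{lem3.1}
There is at most one component with $j\leq1$. If $d\geq g+r$, it is the principal component.
\end{lem}

\begin{proof}
The curves with $j=0$ form an irreducible family and exist only for $d\geq g+r$. The pairs with $j=1$ are parametrized by an open subset of the universal symmetric product of degree $2g-2-d$. So they form an irreducible family of codimension $d-g+2$, if they exist. By \eqref{eq3.2} they can give a component only for $d<g+r$.
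\end{proof}

The hypotheses of either theorem imply $d\geq g$. From now on we assume that $d\geq g$ and $j\geq2$. Lemma \ref{lem2.1} gives
\begin{equation}\label{eq3.3}
\delta\geq3j .
\end{equation}
If $K-L$ is birational, Theorem \ref{thm1.3} reads
\begin{equation}\label{eq3.4}
\codim W\geq\min\{6j+3g-3\delta-5,\ 3j+2g-\delta-1\}.
\end{equation}
If it is not birational, we write
$$
K-L=\pi^*N+B .
$$
Here $B$ is the base divisor, of degree $b$, and $\pi:C\to\Gamma$ is the induced map onto the normalization of the image. Let $k\geq2$ be the degree of $\pi$ and $h$ the genus of $\Gamma$. We have $h^0(N)=j$ and $\delta=k\deg N+b+3$.

\begin{lem}\label{lem3.2}
Suppose that $K-L$ is not birational. Then
\begin{itemize}
\item[(i)] $k\deg N\geq3j-3$;
\item[(ii)] $\codim W\geq2g+2-2k-b$ if $h=0$, and $\codim W\geq2g-2-b$ if $h\geq1$;
\item[(iii)] either $k\deg N\geq4j-4$, or $k=3$, $B=0$ and $N$ is non-special.
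\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{lem2.1} to $L+B$. For (ii), add to \eqref{eq2.1} at most $h$ parameters for $N$ and $b$ parameters for $B$.

The inequality in (iii) is clear if $k\geq4$. It follows from Clifford's theorem if $N$ is special. So let $k\leq3$ and let $N$ be non-special. Then $h^0(\pi^*N+D)\geq j+1$ for every fibre $D$ of $\pi$. If $k=2$ or $B\neq0$, there are points $p,q$ such that $B+p+q$ contains a fibre. Then $h^0(K-L+p+q)>j$, which is impossible because $L$ is very ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By Lemma \ref{lem3.1} it suffices to exclude $j\geq2$. The hypothesis is $(r+1)\delta<6(g-2)$. Since $r\geq5$, the number $\nu:=g-2-\delta$ is positive. We show that
\begin{equation}\label{eq3.5}
\codim W\geq\frac{6j(g-2)}{\delta},
\end{equation}
which contradicts \eqref{eq3.2}.

By \eqref{eq3.3} the right hand side of \eqref{eq3.5} is at most $6j+2\nu$. The two terms in \eqref{eq3.4} equal $6j+3\nu+1$ and $3j+\delta+2\nu+3$. This proves \eqref{eq3.5} when $K-L$ is birational.

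Otherwise Lemma \ref{lem3.2} gives
$$
\codim W\geq2g-4-2(\delta-3j).
$$
Indeed, for $h=0$ we have $k\geq3$ and $\delta-3j=(k-3)(j-1)+b$, while for $h\geq1$ we have $b\leq\delta-3j$. Since $\delta<g-2$, we also have
$$
\frac{6j(g-2)}{\delta}=2g-4-\frac{2(g-2)}{\delta}(\delta-3j)\leq2g-4-2(\delta-3j).
$$
So \eqref{eq3.5} holds in this case too.
\end{proof}

For the next two propositions we assume the hypotheses of Theorem \ref{thm1.1}. The last of these is equivalent to
\begin{equation}\label{eq3.6}
8g\geq(r+3)(\delta+3).
\end{equation}

\begin{prop}\label{prop3.3}
If $j\geq2$, then $K-L=\pi^*N$, where $\pi:C\to\Gamma$ is a triple cover and $N$ is non-special. Moreover $3\,|\,\delta$, and the genus $h$ of $\Gamma$ satisfies
$$
j=\frac\delta3-h,\qquad(r+3)h\leq\sigma .
$$
\end{prop}

\begin{proof}
Suppose first that $K-L$ is birational. We show that both terms in \eqref{eq3.4} exceed $(r+1)j$, contrary to \eqref{eq3.2}.

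By \eqref{eq3.6} we have $9g\geq(r+4)(\delta+3)>(r+4)\delta+15$. With \eqref{eq3.3} this gives
$$
(r-5)j\leq\frac{(r-5)\delta}{3}<3g-3\delta-5,
$$
as required for the first term.

For the second term we need
\begin{equation}\label{eq3.7}
(r-2)j<2g-\delta-1 .
\end{equation}
If $4j\leq\delta+3$, this follows from
$$
4(2g-\delta-1)\geq(r-1)(\delta+3)+8 .
$$
So let $\delta\leq4j-4$. Castelnuovo's bound for a birational series of dimension $j-1$ and degree $\leq\delta-3$ gives
$$
g\leq\sum_{i\geq1}\max\{0,\ \delta-4-i(j-2)\}=3\delta-6j ,
$$
since exactly the first three terms are positive. Hence \eqref{eq3.7} holds provided that $3r\delta+6<(r+10)g$. For $r\geq6$ we have $(r+10)(r+3)\geq24r$. So \eqref{eq3.6} gives $(r+10)g\geq3r(\delta+3)$, which is enough.

Thus $K-L$ is not birational. Suppose next that $k\deg N\geq4j-4$. Put $\kappa=k-4$ if $h=0$, and $\kappa=0$ if $h\geq1$. In both cases $\kappa\geq0$ and
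$$
\delta+3\geq4j+2+\kappa+b,\qquad\codim W\geq2g-6-2\kappa-b .
$$
By \eqref{eq3.6} we have $2g\geq(r+3)j+2(2+\kappa+b)$. So $\codim W\geq(r+3)j-2$. As $j\geq2$, this again contradicts \eqref{eq3.2}.

By Lemma \ref{lem3.2} (iii), we conclude that $k=3$, $B=0$ and $N$ is non-special. So $\deg N=\frac\delta3-1$ and $j=\frac\delta3-h$. By \eqref{eq2.1} the pairs $(\pi,N)$ depend on at most $2g+1-2h$ parameters. Now \eqref{eq3.2} gives
$$
2g-4+2h\leq(r+1)\left(\frac\delta3-h\right),
$$
which is the inequality $(r+3)h\leq\sigma$.
\end{proof}

\begin{prop}\label{prop3.4}
Suppose that $\delta=3n$ with $n$ an integer, and let $h$ be an integer with $0\leq h\leq\frac{\sigma}{r+3}$. Consider the curves $C$ in $H_{d,g,r}$ such that $h^1(\cO_C(1))=n-h$ and $K_C(-1)$ is pulled back by a triple cover from a curve of genus $h$. They form a non-empty irreducible family of dimension $\lambda+\sigma-(r+3)h$.
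\end{prop}

\begin{proof}
The inequalities $\sigma\geq0$ and $\delta\leq g+1-r$ force $g\geq3$ and $n\geq1$. By \eqref{eq3.6},
$$
0\leq(r+3)h\leq\sigma\leq\frac{(r+3)(n-3)}{4}-2n+4 .
$$
This excludes $n=1$, and then gives the first of the inequalities
\begin{equation}\label{eq3.8}
n\geq4h+3,\qquad g\geq3n+4 .
\end{equation}
The second follows directly from \eqref{eq3.6}.

The simply branched triple covers of a fixed curve, with a given number $\geq6$ of branch points and monodromy group $S_3$, form an irreducible family. This is classical for $h=0$; for $h\geq1$ see \cite{gk,ghs}. Every triple cover deforms to a simply branched one. So the pairs $(\pi:C\to\Gamma,\,N)$, with $C$ of genus $g$, $\Gamma$ of genus $h$ and $\deg N=n-1$, form an irreducible family of dimension $2g+1-2h$.

By \eqref{eq3.8} every such $N$ is non-special, so $h^0(\pi^*N)\geq n-h$. The pairs for which equality holds and $L=K-\pi^*N$ is very ample therefore form an open subset. We show that it is not empty.

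On a curve $\Gamma$ of genus $h$, let $\cE$ be a sum of two line bundles whose degrees differ by at most $1$ and add up to $g+2-3h$. By \eqref{eq3.8} both degrees are at least $n+4$. The summands of $S^3\cE\otimes\det\cE^{-1}$ have degree $\geq n+3>2h$. So $\cO(3)\otimes\det\cE^{-1}$ is very ample on $\PP(\cE)$, and its general divisor is a smooth irreducible triple cover $\pi:C\to\Gamma$. We have
$$
K=\cO(1)|_C\otimes\pi^*K_\Gamma,\qquad\pi_*\cO_C/\cO_\Gamma\cong\cE^* .
$$
In particular $C$ has genus $g$. For $N$ of degree $n-1$, the summands of $\cE^*\otimes N$ have negative degree, so $h^0(\pi^*N)=n-h$. The summands of $\cE\otimes K_\Gamma\otimes N^{-1}$ have degree $\geq2h+3$, so $L$ is very ample.

Since $g>6h+4$, the Castelnuovo--Severi inequality shows that a curve of genus $g$ is a triple cover of a curve of genus $h$ in at most one way. Moreover $\pi^*$ has finite kernel. So the pairs $(C,L)$ form a family of codimension $2g-4+2h$. As $d\geq g+r$, we have $h^0(L)\geq r+1$, and $r+1$ general sections of $L$ give a non-degenerate embedding. The computation \eqref{eq3.1} now gives the stated dimension.
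\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
If $\sigma<0$ or $3\nmid\delta$, the result follows from Lemma \ref{lem3.1} and Proposition \ref{prop3.3}. Otherwise let $\cH_h$ be the closure in $H_{d,g,r}$ of the family in Proposition \ref{prop3.4}. By the same two results, every component is either principal or one of the $\cH_h$.

It remains to see that no $\cH_h$ lies in another member of this list. For $h'>h$ we have $\dim\cH_{h'}<\dim\cH_h$. For $h'<h$, every curve in $\cH_{h'}$ has $h^1(\cO_C(1))>\frac\delta3-h$ by semicontinuity. So $\cH_h\not\subset\cH_{h'}$ in both cases. Finally, $\cH_h$ consists of special curves and has dimension $\geq\lambda$, so it is not contained in the principal component.
\end{proof}

\begin{rem}
For $r=6$, Theorem \ref{thm1.1} applies when $d\geq\max\{\frac{10}{9}g+4,\,g+6\}$. In this range $H_{d,g,6}$ is reducible if and only if $7d\leq8g+19$ and $d\equiv2g+1\pmod3$. Near the lower end of the range the number of components grows linearly with $g$.
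\end{rem}

\begin{cor}\label{cor3.6}
Let $r\geq6$ and $g\geq\frac{3(r+1)(r+3)}{r-5}$. Then the largest $d$ for which $H_{d,g,r}$ is reducible is
$$
d=2g+1-3\left\lceil\frac{2g-4}{r+1}\right\rceil .
$$
\end{cor}

\begin{proof}
For this $d$ we have $\delta+3<\frac{6g}{r+1}+6\leq\frac{8g}{r+3}$, by the assumption on $g$. The same assumption gives $\frac{8g}{r+3}\leq g+4-r$, so $d\geq g+r$. Hence Theorem \ref{thm1.1} applies to $d$ and to every larger degree. The stated value is the largest one with $\sigma\geq0$ and $3\,|\,\delta$.
\end{proof}

\begin{rem}
We do not determine the components in the remaining part $g+r\leq d<2g+4-\frac{8g}{r+3}$ of Severi's range. The list in Theorem \ref{thm1.1} does not persist there in general, since $k$-gonal curves with $k\geq4$ \cite{k1,ms} and double covers \cite{cik1} give further components.
\end{rem}

\end{document}
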